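\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{addendum}[equation]{Addendum}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\cone}{/\!\!/}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\MSU}{\mathrm{MSU}}
\newcommand{\MSp}{\mathrm{MSp}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\bgl}{\mathrm{bgl}_1}

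\begin{document}

\title{Multiplicative splittings of $K(1)$-local bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The spin bordism spectrum and the special unitary bordism spectrum
were decomposed additively at the prime $2$ by
Anderson--Brown--Peterson~\cite{abp} and by
Pengelley~\cite{pengelley}, respectively. Both spectra are
$E_\infty$-rings, and the additive decompositions do not describe this
structure. After localization with respect to the first Morava
$K$-theory, the $E_\infty$-structure of spin bordism was determined by
Laures~\cite{laures}. He showed that $\MSpin$ is the smash product of
Hopkins' $E_\infty$-cone $T_\zeta$ and countably many free
$E_\infty$-rings on a generator of degree zero. The corresponding
problem for $\MSU$ was taken up by Reeker~\cite{reeker}, who
constructed an $E_\infty$-map $T_\zeta \to \MSU$ and looked for free
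factors of the same kind, but the problem of finding a complete
splitting was left open. In this paper, we solve this problem at all
primes, and we do the same for complex and symplectic bordism. For
$\MSU$ at the prime $2$, the answer is not of the expected form: the
free factors are generated by the cone on the Hopf map $\eta$, and
none of the factors in Laures' splitting can occur.

The proof has two parts. In the first part, we use Witt vectors to
show that once a single suitable class in the image of $J$ vanishes in
a $K(1)$-local $E_\infty$-ring, real $K$-theory, or at odd primes the
Adams summand, becomes a free module over that ring. In the second
part, we use a theorem of Kuhn~\cite{kuhn} to build each bordism
spectrum from a small Thom spectrum by attaching one
$E_\infty$-cone. The first part then shows that the attaching map is
null and identifies the resulting free algebra.

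To state the results, we fix a prime number $p$. By a \emph{ring} we
mean a $K(1)$-local $E_\infty$-ring. Bordism spectra, smash products
$\otimes$, and sums $\oplus$ are understood to be $K(1)$-localized,
and $S$ denotes the $K(1)$-local sphere. We write $T(X)$ for the free
ring on a spectrum $X$ and $T(X)^{\otimes\infty}$ for the tensor
product of countably infinitely many copies of it. Given a map
$\alpha \colon X \to S$, we write $T_\alpha$ for the universal ring
equipped with a null-homotopy of $\alpha$. We use the Hopf classes
$\eta$, $\nu$, $\sigma$, the class $\alpha_1$ of degree $2p-3$ for $p$
odd, and the generator $\zeta$ of $\pi_{-1}S \cong \Z_p$. Since the
fourth and fifth stable stems are zero, the stable class $\nu$ has a
unique extension to $\Sigma^3C\eta$, where
$C\eta = S^0 \cup_\eta e^2$. We denote this extension by $\bar\nu$.

\begin{bigthm}\label{splitting}
For $p = 2$, there are equivalences of rings
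$$\begin{aligned}
\MU & \simeq T_\eta \otimes T(S^2)^{\otimes\infty}, &\qquad
\MSU & \simeq T_{\bar\nu} \otimes T(\Sigma^4C\eta)^{\otimes\infty}, \\
\MSp & \simeq T_\nu \otimes T(S^4)^{\otimes\infty}, &
\MSpin & \simeq T_\sigma \otimes T(S^8)^{\otimes\infty}.
\end{aligned}$$
For $p$ odd, there are equivalences of rings
$$\begin{aligned}
\MU \simeq \MSU & \simeq T_{\alpha_1} \otimes
T(S^2 \oplus S^4 \oplus \dots \oplus S^{2p-2})^{\otimes\infty}, \\
\MSp \simeq \MSpin & \simeq T_{\alpha_1} \otimes
T(S^4 \oplus S^8 \oplus \dots \oplus S^{2p-2})^{\otimes\infty}.
\end{aligned}$$
\end{bigthm}

The statement for $\MSpin$ at $p = 2$ is a reformulation of Laures'
theorem
$$\MSpin \simeq T_\zeta \otimes T(S^0)^{\otimes\infty},$$
as we explain in Addendum~\ref{zetaform}. We include it because the
same proof applies. The theorem also determines
$\MU\langle n\rangle$ and $\MO\langle n\rangle$ for $n \geqslant 4$,
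and in particular string bordism, since these are $K(1)$-locally
equivalent to $\MSU$ and $\MSpin$, respectively.

A free ring imposes no condition on the existence of a map out of
it. The splittings therefore reduce the existence of an
$E_\infty$-orientation to the vanishing of one homotopy class, and it
turns out to matter very little which class one takes.

\begin{bigthm}\label{orientations}
Let $A$ be a ring.
\begin{enumerate}
\item[{\rm(i)}] Let $p$ be odd. The unit map $\pi_nS \to \pi_nA$ is
either injective for all $n \neq 0$ or zero for all $n \neq 0$. There
is a ring map $\MU \to A$ if and only if the latter holds.
\item[{\rm(ii)}] Let $p = 2$. If one of the classes $\zeta$, $\nu$,
$\sigma$ vanishes in $A$, then all three do. For each of
$M = \MSp$, $\MSU$, $\MSpin$, this happens if and only if there is a
ring map $M \to A$.
\item[{\rm(iii)}] Let $p = 2$. There is a ring map $\MU \to A$ if and
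only if $\eta$ vanishes in $A$.
\end{enumerate}
In particular, every complex orientable $K(1)$-local $E_\infty$-ring
admits an $E_\infty$ complex orientation.
\end{bigthm}

Obstruction theories for $E_\infty$-orientations were developed by
Ando--Hopkins--Rezk~\cite{ahr} and
Hopkins--Lawson~\cite{hopkinslawson}, and the equivalence between the
vanishing of $\zeta$ and the existence of a map from $\MSpin$ in~(ii)
follows from Laures' theorem. Theorem~\ref{orientations} makes no
assumption of evenness or torsion freeness on $\pi_*A$. It does not
assert that a given complex orientation can be refined to an
$E_\infty$-map, which is false in general.

Finally, we show that the cone $C\eta$ in the splitting of $\MSU$
cannot be traded for spheres.

\begin{bigthm}\label{nonsplitting}
Let $p = 2$. Neither $T_\zeta$ nor any of the rings $T(S^n)$ with
$n \in \Z$ is a tensor factor or a retract of the ring
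$\MSU$. Moreover, the rings $\MU$, $\MSU$, $\MSp$, and $\MSpin$ are
pairwise inequivalent. For $p$ odd, the rings $\MSU$ and $\MSpin$ are
inequivalent.
\end{bigthm}

In~\cite{reeker}, the ring $T_\zeta$ is called an $E_\infty$-summand of
$\MSU$. Theorem~\ref{orientations} confirms that there is a ring map
$T_\zeta \to \MSU$, but by Theorem~\ref{nonsplitting}, no such map is
the inclusion of a tensor factor or has an $E_\infty$-retraction.

\section{$K(1)$-local rings}\label{ringsection}

This section fixes notation and collects standard material, for which
we refer to Bousfield~\cite{bousfield} and Hopkins~\cite{hopkins}. We
work in the $\infty$-categories of $K(1)$-local spectra and rings. We
write $L$ for the localization functor, but omit it from the arguments
of $\otimes$, $\oplus$, and $T$. The sum of countably infinitely many
copies of $X$ is denoted by $X^{\oplus\infty}$, so that
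$T(X^{\oplus\infty}) \simeq T(X)^{\otimes\infty}$. If $R$ is a ring,
then $\bar R$ denotes the cofiber of the unit $S \to R$.

\begin{definition}
Let $B$ be a ring and let $a \colon X \to B$ be a map of spectra. The
\emph{cone} on $a$ is the $B$-algebra
$$B \cone a = B \otimes_{T(X)} S,$$
where $T(X) \to B$ is induced by $a$ and $T(X) \to S = T(0)$ by the
zero map. If $B = S$, then we also write $T_a$ for $S \cone a$.
\end{definition}

\begin{lemma}\label{cones}
Let $B$ be a ring and let $a \colon X \to B$ be a map of spectra.
\begin{enumerate}
\item[{\rm(i)}] For a $B$-algebra $A$, the space of $B$-algebra maps
$B \cone a \to A$ is the space of null-homotopies of the composite
$X \to B \to A$.
\item[{\rm(ii)}] If $a$ is null, then
$B \cone a \simeq B \otimes T(\Sigma X)$ as $B$-algebras.
\item[{\rm(iii)}] If $B \otimes X \simeq B \otimes X'$ as $B$-modules,
then $B \otimes T(X) \simeq B \otimes T(X')$ as $B$-algebras.
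\end{enumerate}
\end{lemma}

\begin{proof}
Statement~(i) is the universal property of the pushout. If $a$ is
null, then $T(X) \to B$ factors through $T(0)$, and
$T(0) \otimes_{T(X)} T(0) \simeq T(\Sigma X)$, since $T$ preserves
colimits. This proves~(ii). Statement~(iii) holds because
$B \otimes T(X)$ is the free $B$-algebra on the $B$-module
$B \otimes X$.
\end{proof}

Let $K$ be $p$-complete complex $K$-theory, with Bott class
$u \in \pi_2K$. The group $\Z_p^\times$ acts on the ring $K$ through
Adams operations~\cite{goersshopkins}. We let $E$ be the ring of
homotopy fixed points for the subgroup of roots of unity. Thus, $E$ is
the $2$-completion of $\KO$ if $p = 2$, and the Adams summand if $p$
is odd. We set
$$(r,d) = \begin{cases}
(3,\,4) & \text{if $p = 2$,} \\
(1+p,\,2p-2) & \text{if $p$ is odd,}
\end{cases}$$
and write $\psi$ for the ring automorphism $\psi^r$ of $E$. There is a
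fiber sequence
\begin{equation}\label{fibersequence}
S \longrightarrow E \xrightarrow{\ \psi-1\ } E.
\end{equation}

Suppose that $d$ divides $n$. Then $\pi_{n-1}E = 0$, and $\pi_nE$ is a
free $\Z_p$-module on a generator $e_n$ with
$\psi(e_n) = r^{n/2}e_n$. The generators can be chosen such that
$e_0 = 1$ and $e_n^2 = e_{2n}$, except that $e_n^2 = 4e_{2n}$ if
$p = 2$ and $n \equiv 4$ modulo $8$. We refer to the latter as the
\emph{exceptional case}. The element $e_{2n}$ is always
invertible. The boundary map of~(\ref{fibersequence}) gives an
isomorphism
\begin{equation}\label{imageofJ}
\Z_p/(r^{n/2}-1) \longrightarrow \pi_{n-1}S, \qquad
c \longmapsto \partial(ce_n),
\end{equation}
and $\zeta = \partial(1)$. For $p$ odd, these groups and $\pi_0S$ are
the only non-zero homotopy groups of $S$.

\begin{definition}\label{admissible}
Let $n$ be divisible by $d$. A class $\alpha \in \pi_{n-1}S$ is
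\emph{admissible} if $\alpha \neq 0$ and if, in the exceptional case,
also $2\alpha \neq 0$.
\end{definition}

The class $\zeta$ is admissible. By Adams' calculation of the
$e$-invariant~\cite{adams}, the classes $\alpha_1$, for $p$ odd, and
$\nu$ and $\sigma$, for $p = 2$, have orders $p$, $8$, and $16$ in
$\pi_*S$. Hence they are admissible too.

We recall how $K$ is built from $E$. If $p$ is odd, then the powers of
$u$ give an equivalence of $E$-modules
$\bigoplus_{0 \leqslant i \leqslant p-2}\Sigma^{2i}E \simeq K$. If
$p = 2$, then Wood's theorem provides a map $w \colon C\eta \to K$,
defined before completion, which extends the unit and whose $E$-linear
extension is an equivalence
\begin{equation}\label{wood}
E \otimes C\eta \simeq K.
\end{equation}

We write $E_nX = \pi_n(E \otimes X)$, and similarly for $K$. These
groups are derived $p$-complete. We will use that the cokernel of a
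map between derived $p$-complete groups is derived $p$-complete, and
that such a group is zero if it is $p$-divisible. We call an
automorphism $\psi$ of an abelian group \emph{locally unipotent} if
every element is annihilated by some power of $\psi-1$.

\begin{lemma}\label{unipotent}
For every spectrum $X$, the automorphism $\psi$ is locally unipotent
on $E_n(X/p)$ and on $E_n(X)/p$.
\end{lemma}

\begin{proof}
The second group embeds in the first. The ordinary smash product
$(E/p) \wedge X$ is already $K(1)$-local, so $X \mapsto E_*(X/p)$ is a
homology theory that commutes with filtered colimits. By induction on
cells, it suffices to consider the sphere. In this case the claim
holds because $\psi$ acts as the identity on $\pi_n(E)/p$ and on the
$p$-torsion subgroup of $\pi_nE$, for all $n$.
\end{proof}

\section{Witt vectors and the image of $J$}\label{wittsection}

In this section, we prove that $E \otimes B$ is a free $B$-module
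whenever an admissible class vanishes in the ring $B$. For the class
$\zeta$, this is essentially contained in Hopkins' calculation of the
homotopy groups of $T_\zeta$~\cite{hopkins}; see
also~\cite{laures}. To treat all admissible classes at once, we show
that $\psi$ acts freely on the geometric points of $E_0(B)/p$ by
lifting these points to Witt vectors. We start with a form of
Hilbert's Theorem~90.

\begin{lemma}\label{hilbert}
Let $\Lambda$ be a commutative $\F_p$-algebra with a locally unipotent
algebra automorphism $\psi$. Suppose that
$\varphi \circ \psi^{p^k} \neq \varphi$ for every $k \geqslant 0$ and
every homomorphism $\varphi \colon \Lambda \to \kappa$ to an
algebraically closed field. If $N$ is a $\Lambda$-module with a
locally unipotent automorphism $\psi$ such that
$\psi(tm) = \psi(t)\psi(m)$ for $t \in \Lambda$ and $m \in N$, then
$\psi-1 \colon N \to N$ is surjective.
\end{lemma}

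\begin{proof}
Let $\Lambda_k \subset \Lambda$ be the subalgebra fixed by
$\psi^{p^k}$. Since $\psi^{p^k}-1 = (\psi-1)^{p^k}$, the algebra
$\Lambda$ is the union of the $\Lambda_k$. Hence it is integral over
$\Lambda_0$, and $\psi^g$ is defined for all $g \in \Z_p$.

Let $q = p^n$. We claim that there is an element $t \in \Lambda_n$
with $\sum_{0 \leqslant i < q}\psi^i(t) = 1$. The elements of the form
$\sum_{0 \leqslant i < q}\psi^i(t)$ with $t \in \Lambda_n$ form an
ideal of $\Lambda_0$. If this ideal is proper, then, by integrality,
it is annihilated by some homomorphism
$\varphi \colon \Lambda \to \kappa$ to an algebraically closed
field. By the linear independence of characters, the restrictions to
$\Lambda_n$ of the maps $\varphi\psi^i$ with $0 \leqslant i < q$ are
not all distinct. Thus $\varphi\psi^h = \varphi$ on $\Lambda_n$ for
some $0 < h < q$.

For $k \geqslant n$, the algebra $\Lambda_n$ consists of the
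invariants of the finite group $p^n\Z/p^k\Z$ acting on
$\Lambda_k$. Two homomorphisms from $\Lambda_k$ to a field that agree
on the invariants are conjugate under this
group~\cite[Chapter~V, \S2, no.~2]{bourbaki}. Therefore, the closed
sets
$$\{\, g \in h + p^n\Z_p \mid
\text{$\varphi\psi^g = \varphi$ on $\Lambda_k$} \,\}$$
are non-empty. They decrease with $k$, so they have a common element,
and this element is non-zero. The stabilizer of $\varphi$ is thus a
non-zero closed subgroup of $\Z_p$ and contains a power of $p$. This
contradicts the hypothesis and proves the claim.

Now let $m \in N$ and put $m_i = m + \psi(m) + \dots + \psi^{i-1}(m)$,
with $m_0 = 0$. Since $m_q = (\psi-1)^{q-1}(m)$, we can choose $q$ such
that $m_q = 0$. With $t$ as in the claim, the element
$y = \sum_{0 \leqslant i < q}\psi^i(t)m_i$ satisfies
$$\psi(y) = \sum_{0 \leqslant i < q}\psi^{i+1}(t)(m_{i+1}-m) = y - m.$$
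So $m = (\psi-1)(-y)$.
\end{proof}

We recall that $\pi_0$ of a ring carries a natural structure of
$\delta$-ring, also called a $\theta$-algebra;
see~\cite[Chapter~IX]{bmms} and~\cite{hopkins}. By a theorem of
Joyal~\cite{joyal}, the functor $W$ of $p$-typical Witt vectors is
right adjoint to the forgetful functor from $\delta$-rings to ordinary
commutative rings. Consequently, every homomorphism
$\varphi \colon E_0B \to \kappa$ has a unique lift to a map of
$\delta$-rings $\tilde\varphi \colon E_0B \to W(\kappa)$.

\begin{lemma}\label{freeaction}
If an admissible class vanishes in the ring $B$, then
$\Lambda = E_0(B)/p$ satisfies the hypothesis of Lemma~\ref{hilbert}.
\end{lemma}

\begin{proof}
Local unipotence holds by Lemma~\ref{unipotent}. Suppose that
$\varphi \colon E_0B \to \kappa$ is a homomorphism to an algebraically
closed field of characteristic $p$ with
$\varphi\psi^{p^k} = \varphi$. The map $\psi$ is induced by an
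automorphism of the ring $E \otimes B$, so it is a map of
$\delta$-rings. The uniqueness of lifts gives
\begin{equation}\label{fixedpoint}
\tilde\varphi \circ \psi^{p^k} = \tilde\varphi.
\end{equation}
Here $W(\kappa)$ is a $p$-adically separated integral domain of
characteristic zero, and $\tilde\varphi$ is therefore $\Z_p$-linear.

Let $\alpha = \partial(ce_n)$ be an admissible class that vanishes in
$B$. By~(\ref{fibersequence}), there is an element $y \in E_nB$ with
$$\psi(y) = y + ce_n.$$
If $n = 0$, then $\psi^{p^k}(y) = y + p^kc$ with $c \neq 0$, which
contradicts~(\ref{fixedpoint}).

Let $n \neq 0$ and put $\lambda = r^{n/2}$. By~(\ref{imageofJ}) and
admissibility, we have $1-\lambda = cm$ with $m \in p\Z_p$, and
$m \in 4\Z_2$ in the exceptional case. The element
$$ce_n + (1-\lambda)y = c(e_n + my)$$
is fixed by $\psi$, as one checks directly. Hence
$$v = c^2(e_n + my)^2e_{2n}^{-1} \in E_0B$$
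satisfies $\psi(v) = \lambda^{-2}v$. Expanding the square, we see that
$v$ belongs to $4c^2(1 + 2E_0B)$ in the exceptional case and to
$c^2(1 + pE_0B)$ otherwise. In either case, $\tilde\varphi(v) \neq 0$.
But then~(\ref{fixedpoint}) implies that $\lambda^{2p^k} = 1$, which
is false.
\end{proof}

\begin{theorem}\label{freeness}
Let $B$ be a ring in which an admissible class vanishes. There is an
equivalence of $B$-modules
$$B^{\oplus\infty} \simeq E \otimes B$$
whose restriction to the first summand is the unit map. In particular,
$B \to E \otimes B$ has a retraction,
$\bar E \otimes B \simeq B^{\oplus\infty}$, and the unit $S \to B$
factors through $S \to E$ as a map of spectra.
\end{theorem}

\begin{proof}
Let $X$ be a $B$-module. By Lemmas~\ref{unipotent}, \ref{hilbert},
and~\ref{freeaction}, the map $\psi-1$ is surjective on
$E_n(X)/p$. Its cokernel on $E_nX$ is thus $p$-divisible and derived
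$p$-complete, and hence zero. So~(\ref{fibersequence}) gives short
exact sequences
\begin{equation}\label{shortexact}
0 \longrightarrow \pi_nX \longrightarrow E_nX
\xrightarrow{\ \psi-1\ } E_nX \longrightarrow 0.
\end{equation}
Taking $X = B$, we choose $a_0, a_1, \ldots \in E_0B$ with $a_0 = 1$
and $(\psi-1)(a_{j+1}) = a_j$. These elements define a $B$-linear map
$B^{\oplus\infty} \to E \otimes B$. It suffices to show that it is an
equivalence modulo $p$, that is, that the map
$$\bigoplus_{j \geqslant 0}\pi_n(B/p) \longrightarrow E_n(B/p), \qquad
(x_j) \longmapsto \sum_j a_jx_j,$$
is bijective. We have $(\psi-1)(a_jx) = a_{j-1}x$ for $j \geqslant 1$,
and by~(\ref{shortexact}) for $X = B/p$, the first summand maps
bijectively onto the kernel of $\psi-1$. It follows by induction on
$k$ that the sum of the first $k$ summands maps bijectively onto the
kernel of $(\psi-1)^k$. By Lemma~\ref{unipotent}, the union of these
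kernels is $E_n(B/p)$.

The final statement is obtained by composing $E \to E \otimes B$ with
the retraction.
\end{proof}

Let $\ell$ be the period of $E$, so $\ell = 8$ for $p = 2$ and
$\ell = 2p-2$ for $p$ odd. For $B$ as in Theorem~\ref{freeness}, the
$B$-module $B^{\oplus\infty}$ is $\ell$-periodic. Therefore,
Lemma~\ref{cones}~(iii) shows that
\begin{equation}\label{periodicity}
B \otimes T(\Sigma^{\ell}X)^{\otimes\infty} \simeq
B \otimes T(X)^{\otimes\infty}
\end{equation}
for every spectrum $X$. We also need a complex version of the theorem
at the prime $2$.

\begin{addendum}\label{etazero}
Let $p = 2$ and let $B$ be a ring in which $\eta$ vanishes. Then $\nu$
vanishes in $B$, the map $B \to K \otimes B$ has a retraction, and
$\bar K \otimes B \simeq B^{\oplus\infty}$ as $B$-modules.
\end{addendum}

\begin{proof}
The unit of $B$ extends to a map $h \colon C\eta \to B$ and hence, by
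multiplication, to the unlocalized finite spectrum
$C\eta \wedge C\eta$. The $2$-skeleton of this spectrum is
$C\eta \vee S^2$. Since $\eta^2 \neq 0$, the group $\pi_3(C\eta)$ is
generated by the class $\nu$ on the bottom cell. So the top cell is
attached along $k\nu + s\eta$, where $k$ is an integer and $s$ is a
multiple of the inclusion of $S^2$. By the Cartan formula,
$\mathrm{Sq}^4$ is non-zero on $H^0(C\eta \wedge C\eta;\F_2)$. The
value of this operation is additive in the attaching map and zero for
the attaching map $s\eta$, so $k$ is odd. In $\pi_3B$ we have
$k\nu + s\eta = 0$ and $s\eta = 0$, whence $\nu = 0$. Thus
Theorem~\ref{freeness} applies to $B$.

We next show that the $B$-module $E \otimes B$ is $2$-periodic. Let
$t \in E_2(C\eta)$ correspond to $u$ under~(\ref{wood}), and let $t'$
be its image in $K_2(C\eta) = \Z_2u \oplus \Z_2y$, where $y$ maps to a
generator on the top cell. The image of $t$ on the top cell lies in
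the kernel $2\Z_2$ of $\eta \colon \pi_0E \to \pi_1E$, so the
coefficient of $y$ in $t'$ is even. On the other hand, $t'$ is not
divisible by $2$, because the $K$-linear extension of $w$ maps it to
$u$. Hence $t' \equiv u$ modulo $2$. It follows that $h_*(t')u^{-1}$
belongs to $1 + 2K_0B$, and so it is invertible by derived
$2$-completeness. This means that multiplication by $h_*(t)$,
$$\Sigma^2E \otimes B \longrightarrow E \otimes B,$$
becomes an equivalence after tensoring with $C\eta$. Since $\eta$ is
nilpotent, it is an equivalence.

Finally, $h$ splits the inclusion of the bottom cell
$B \to C\eta \otimes B$, so~(\ref{wood}) gives
$$K \otimes B \simeq (E \otimes B) \oplus (\Sigma^2E \otimes B)
\simeq (E \otimes B) \oplus (E \otimes B),$$
where the first summand is included by the map $E \to K$. The
remaining claims now follow from Theorem~\ref{freeness}.
\end{proof}

\section{Thom spectra}\label{thomsection}

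We now prove a general splitting theorem for Thom spectra. In this
section, lower case letters $g$, $x$, $z$ denote unlocalized
connective spectra, and $\mathbb{S}$ is the unlocalized sphere.

Let $\gl A$ be the connective spectrum of units of an $E_\infty$-ring
$A$, and let $\bgl A = \Sigma\,\gl A$. We write
$S[x] = L\Sigma^\infty_+\Omega^\infty x$. This is an augmented ring,
and for every ring $A$, the space of ring maps $S[x] \to A$ is
$\Map(x,\gl A)$. Given a $0$-connected spectrum $g$ and a map
$f \colon g \to \bgl\mathbb{S}$, we let $M(g)$ be the
$K(1)$-localization of the associated Thom spectrum. It has the
following universal property~\cite{abghr}; see also~\cite{acb}. For
every ring $A$, the space of ring maps $M(g) \to A$ is naturally
equivalent to the space of null-homotopies of the composite
$$f_A \colon g \longrightarrow \bgl\mathbb{S} \longrightarrow \bgl A.$$

The next lemma is well known; compare Szymik~\cite{szymik} and
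Antol\'{\i}n-Camarena--Barthel~\cite{acb}.

\begin{lemma}\label{smallthom}
Let $Y$ be a connected pointed space, let $g = \Sigma^\infty\Sigma Y$,
and let $f \colon g \to \bgl\mathbb{S}$ be adjoint to
$j \colon Y \to \mathrm{GL}_1\mathbb{S}$. Then $M(g) \simeq T_\alpha$,
where $\alpha \colon \Sigma^\infty Y \to S$ is induced by $j-1$.
\end{lemma}

\begin{proof}
A null-homotopy of $f_A$ is a pointed null-homotopy of
$Y \to \mathrm{GL}_1A$. Since $Y$ is connected, subtraction of $1$
identifies the space of these with the space of null-homotopies of
$\Sigma^\infty Y \to S \to A$, naturally in $A$. Now apply
Lemma~\ref{cones}~(i).
\end{proof}

The other input is the case of height one of a theorem of
Kuhn~\cite[Theorems~2.5 and~2.12, Example~2.13]{kuhn}, which builds on
work of Bousfield.

\begin{theorem}[Kuhn]\label{kuhntheorem}
There is a map of augmented rings $s_x \colon T(x) \to S[x]$, natural
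in $x$, which is an equivalence if $x$ is $1$-connected and $\pi_2x$
is a torsion group. \qed
\end{theorem}

Given a map $v \colon x \to \gl A$, we define $\log(v)$ to be the
composite
$$x \longrightarrow T(x) \xrightarrow{\ s_x\ } S[x]
\longrightarrow A,$$
where the last map is adjoint to $v$. The resulting function
$[x,\gl A] \to [x,A]$ on homotopy classes is natural in $x$ and in
$A$. This is all the naturality we will need.

\begin{prop}\label{attaching}
Let $f \colon g \to \bgl\mathbb{S}$ be as above, let $g' \to g$ be a
map of $0$-connected spectra whose cofiber $z$ is $3$-connected, and
let $B = M(g')$. There is a map $a \colon \Sigma^{-1}z \to B$ with the
following properties.
\begin{enumerate}
\item[{\rm(i)}] There is an equivalence of $B$-algebras
$M(g) \simeq B \cone a$.
\item[{\rm(ii)}] If $A$ is a $B$-algebra that admits a ring map
$M(g) \to A$, not necessarily under $B$, then the composite
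$\Sigma^{-1}z \to B \to A$ factors through the boundary map
$\Sigma^{-1}z \to g'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x = \Sigma^{-1}z$. The identity of $B$ determines a null-homotopy
of the restriction of $f_B$ to $g'$, and hence a factorization of
$f_B$ through a map $\Sigma v \colon z \to \bgl B$. We let
$a = \log(v)$.

Let $A$ be a $B$-algebra and let $v_A \colon x \to \gl A$ be induced
by $v$. A map of $B$-algebras $M(g) \to A$ is a null-homotopy of $f_A$
that extends the given one on $g'$. The space of these is the space of
null-homotopies of $v_A$. By adjunction, we conclude that
$$M(g) \simeq B \otimes_{S[x]} S,$$
where $S[x] \to B$ is adjoint to $v$ and $S[x] \to S$ is the
augmentation. Since $x$ is $2$-connected, $s_x$ is an equivalence of
augmented rings. This proves~(i).

In the situation of~(ii), the map $f_A$ is null. It is the restriction
of $\Sigma v_A$ along $g \to z$, so $v_A$ factors through $x \to g'$.
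By naturality, the same is true of $\log(v_A)$, which is the composite
in the statement.
\end{proof}

\begin{cor}\label{highlyconnected}
If $g$ is $3$-connected, then $M(g) \simeq T_a$ for a map
$a \colon \Sigma^{-1}g \to S$, and the map
$M(\tau_{\geqslant n}g) \to M(g)$ is an equivalence for all
$n \geqslant 4$.
\end{cor}

\begin{proof}
Apply the proposition with $g' = 0$ and with
$g' = \tau_{\geqslant n}g$. In the second case $z$ has only finitely
many non-zero homotopy groups, so $Lz = 0$.
\end{proof}

For spin and string bordism, the corollary is implicit in the
description of $K(1)$-local orientations in~\cite{ahr}. To obtain a
splitting, we choose $g'$ large enough for the map $a$ to be null.

\begin{theorem}\label{criterion}
In the situation of Proposition~\ref{attaching}, suppose that there
are a ring $R$ and a $B$-algebra $A$ such that the following hold.
\begin{enumerate}
\item[{\rm(i)}] There is an equivalence $Lg \simeq R \otimes g'$ that
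identifies $Lg' \to Lg$ with the map induced by the unit of $R$.
\item[{\rm(ii)}] There are ring maps $R \to A$ and $M(g) \to A$.
\item[{\rm(iii)}] The map $B \to A$ has a retraction as a map of
spectra.
\end{enumerate}
Then $M(g) \simeq B \otimes T(\bar R \otimes g')$ as $B$-algebras.
\end{theorem}

\begin{proof}
By Proposition~\ref{attaching}~(ii), the composite
$\Sigma^{-1}z \to B \to A$ factors through a map $g' \to A$. Since $A$
is a $K(1)$-local $R$-module, this map extends to $R \otimes g'$, and
hence, by~(i), to $g$. The composite $\Sigma^{-1}z \to g' \to g$ is
null, so $\Sigma^{-1}z \to B \to A$ is null. By~(iii), $a$ is null.
Therefore, Proposition~\ref{attaching}~(i) and Lemma~\ref{cones}~(ii)
show that $M(g) \simeq B \otimes T(z)$. Finally,
$Lz \simeq \bar R \otimes g'$ by~(i).
\end{proof}

\section{The splittings}\label{splittingsection}

The rings $\MU$, $\MSU$, $\MSp$, and $\MSpin$ are the Thom spectra
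$M(g)$ of the $J$-homomorphism on
$$\mathrm{bu} = \tau_{\geqslant 2}\mathrm{ku}, \qquad
\mathrm{bsu} = \tau_{\geqslant 4}\mathrm{ku}, \qquad
\mathrm{bsp} = \Sigma^4\mathrm{ko}, \qquad
\mathrm{bspin} = \tau_{\geqslant 4}\mathrm{ko}.$$
The Atiyah--Bott--Shapiro orientations of real and complex $K$-theory
are $E_\infty$-maps by a theorem of Joachim~\cite{joachim}; see
also~\cite{ahr}. Writing $\KO$ for the $p$-completed theory, we thus
have ring maps
\begin{equation}\label{abs}
\MSp \longrightarrow \MSU \longrightarrow \MSpin \longrightarrow \KO
\longrightarrow K, \qquad \MU \longrightarrow K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{splitting}]
Suppose first that $p = 2$. We apply Theorem~\ref{criterion} with the
following data and with $A = R \otimes B$.
$$\begin{array}{c|c|c|c|c}
M(g) & Lg & g' & R & B \\ \hline
\MU & K & S^2 & K & T_\eta \\
\MSU & K & \Sigma^4C\eta & E & T_{\bar\nu} \\
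\MSp & \Sigma^4E & S^4 & E & T_\nu \\
\MSpin & E & S^8 & E & T_\sigma
\end{array}$$
When $g'$ is a sphere, the map $g' \to g$ represents a generator of
the corresponding homotopy group. In the second row, it is the lift to
$\mathrm{bsu}$ of $u^2w$, which restricts to a generator on the bottom
cell. In the last three rows, $g'$ and $g$ are $3$-connected, and so
is the cofiber. In the first row, the map is bijective on $\pi_2$ and
$\pi_3\mathrm{bu} = 0$, so the cofiber is again $3$-connected.

The $J$-homomorphism takes generators of $\pi_1U$, $\pi_3SU$,
$\pi_3Sp$, and $\pi_7\mathit{Spin}$ to generators of the first, third,
third, and seventh stable stems. A cone $T_\alpha$ does not change
when $\alpha$ is multiplied by a $p$-adic unit. Hence
Lemma~\ref{smallthom} identifies $B = M(g')$ as in the table; in the
second row, we take $Y = \Sigma\,\mathbb{C}P^2$.

Hypothesis~(i) of Theorem~\ref{criterion} holds by Bott periodicity
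and, in the second row, by~(\ref{wood}). Hypothesis~(ii) holds
by~(\ref{abs}). In the last three rows, one of the admissible classes
$\nu$ and $\sigma$ vanishes in $B$, so Theorem~\ref{freeness} shows
that hypothesis~(iii) holds and that
$\bar R \otimes B \simeq B^{\oplus\infty}$. In the first row,
Addendum~\ref{etazero} gives the same conclusions. Using
Lemma~\ref{cones}~(iii), we obtain in all four cases
$$M(g) \simeq B \otimes T(\bar R \otimes g')
\simeq B \otimes T(g')^{\otimes\infty}.$$

Suppose next that $p$ is odd. The map $\MSp \to \MSpin$ is an
equivalence, since $BSp \to B\mathit{Spin}$ is an equivalence away
from $2$. For $g = \mathrm{bu}$, $\mathrm{bsu}$, $\mathrm{bspin}$, we
let
$$I = \{1,2,\dots,p-1\}, \qquad I = \{2,3,\dots,p\}, \qquad
I = \{2,4,\dots,p-1\},$$
respectively. We let $g'$ be the wedge of the spheres $S^{2i}$ with
$i \in I$, mapped to $g$ by generators. The cofiber is $3$-connected
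for the same reasons as before. The only element of $I$ divisible by
$p-1$ is $p-1$ itself, and for this element the $J$-homomorphism gives
a unit multiple of $\alpha_1$. For all other $i \in I$, we have
$\pi_{2i-1}S = 0$. Lemmas~\ref{smallthom} and~\ref{cones}~(ii) give
$$B = M(g') \simeq T_{\alpha_1} \otimes
\bigotimes_{i \in I \smallsetminus \{p-1\}} T(S^{2i}).$$

We apply Theorem~\ref{criterion} with $R = E$ and $A = K \otimes B$.
The spectrum $Lg$ is $K$ or $\KO$, and so it is an $E$-module. The set
$I$ represents all residue classes modulo $p-1$ in the first two cases
and all even classes in the third. Hence $E \otimes g' \to Lg$ is an
equivalence, which is~(i). Hypothesis~(ii) holds by~(\ref{abs}), and
(iii) holds by Theorem~\ref{freeness}, since $E \to K$ has a
retraction. We conclude that
$$M(g) \simeq B \otimes T(g')^{\otimes\infty}
\simeq T_{\alpha_1} \otimes T(g')^{\otimes\infty}.$$
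For $\MU$ and $\MSpin$, this is the stated equivalence. For $\MSU$, we
use~(\ref{periodicity}) to replace $S^{2p}$ by $S^2$.
\end{proof}

\begin{addendum}\label{zetaform}
Let $\alpha = \sigma$ if $p = 2$, and $\alpha = \alpha_1$ if $p$ is
odd. Then
$$T_\alpha \otimes T(S^{\ell})^{\otimes\infty} \simeq
T_\zeta \otimes T(S^0)^{\otimes\infty}.$$
In particular, for $p$ odd, the factor $T_{\alpha_1}$ in
Theorem~\ref{splitting} may be replaced by $T_\zeta$.
\end{addendum}

\begin{proof}
By Theorem~\ref{freeness}, the units of $T_\alpha$ and $T_\zeta$ both
factor through $E$. So $\zeta$ vanishes in $T_\alpha$ and $\alpha$
vanishes in $T_\zeta$, and Lemma~\ref{cones}~(ii) gives
$$T_\alpha \otimes T(S^0) \simeq T_\alpha \otimes T_\zeta \simeq
T_\zeta \otimes T(S^{\ell}).$$
We tensor with $T(S^0)^{\otimes\infty}$ and
apply~(\ref{periodicity}) on both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orientations}]
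Free rings are augmented, so each bordism spectrum in
Theorem~\ref{splitting} admits a ring map to $A$ if and only if its
first tensor factor does. Moreover, if an admissible class vanishes in
$A$, then the unit of $A$ factors through $E$ by
Theorem~\ref{freeness}. In that case, all the
groups~(\ref{imageofJ}) map to zero in $\pi_*A$, since
$\pi_{n-1}E = 0$ for $n$ divisible by $d$.

For $p$ odd, every non-zero element of $\pi_nS$ with $n \neq 0$ is
admissible, which proves the dichotomy in~(i). The second alternative
holds if and only if $\alpha_1$ vanishes in $A$, that is, if and only
if there is a ring map $T_{\alpha_1} \to A$. This proves~(i).

For $p = 2$, the classes $\zeta$, $\nu$, and $\sigma$ are admissible,
so they vanish simultaneously. If they do, then $A$ receives a ring
map from $T_\sigma$, hence from $\MSpin$, and by~(\ref{abs}) from
$\MSU$ and $\MSp$. Conversely, a ring map from any of these three
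gives one from $\MSp$ and hence from $T_\nu$. This proves~(ii), and
(iii) follows directly from the splitting of $\MU$.

Finally, the unit of a complex orientable ring factors through $\MU$
as a map of spectra, so $\eta$ and $\alpha_1$ vanish in such a ring.
\end{proof}

\section{Derivations}\label{derivationsection}

It remains to prove Theorem~\ref{nonsplitting}. The invariant we use
is the fiber of the cotangent complex at a ring map to $E$. The
cotangent complex of a Thom spectrum was computed by
Basterra--Mandell~\cite{basterramandell}; the case that we need is
also an immediate consequence of Corollary~\ref{highlyconnected}.

Let $\varphi \colon B \to A$ be a map of rings. For a $K(1)$-local
$A$-module $N$, we let $\Der_\varphi(B,N)$ be the space of lifts of
$\varphi$ to the trivial square-zero extension $A \oplus N$. This
functor of $N$ is corepresented by a $K(1)$-local $A$-module
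$\Omega(B,\varphi)$, namely the localized base change along $\varphi$
of the cotangent complex of $B$; see~\cite[Section~7.3]{lurie}. It is
functorial for maps of rings over $A$. Since $\otimes$ is the
coproduct of rings, it takes tensor products to direct sums.

\begin{lemma}\label{differentials}
For every map $a \colon X \to S$ and every ring map
$\varphi \colon T_a \to A$, there is an equivalence of $A$-modules
$\Omega(T_a,\varphi) \simeq A \otimes \Sigma X$. In particular, if $g$
is $3$-connected, then $\Omega(M(g),\varphi) \simeq A \otimes g$ for
every ring map $\varphi \colon M(g) \to A$.
\end{lemma}

\begin{proof}
The unit of $A \oplus N$ factors through the summand $A$, naturally in
$N$. By Lemma~\ref{cones}~(i), the space of ring maps
$T_a \to A \oplus N$ is therefore the product of the space of ring maps
$T_a \to A$ and the space of null-homotopies of the zero map
$X \to N$. So $\Der_\varphi(T_a,N) \simeq \Map(\Sigma X,N)$, naturally
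in $N$. The second statement follows from
Corollary~\ref{highlyconnected}.
\end{proof}

\begin{prop}\label{etaobstruction}
Let $p = 2$ and let $a \colon X \to S$ be a map. If $T_a$ is a tensor
factor or a retract of the ring $\MSU$, then $\eta$ acts as zero on
$E_*X$.
\end{prop}

\begin{proof}
By~(\ref{abs}), there is a ring map $\varphi \colon \MSU \to E$. If
$T_a$ is a tensor factor, then Lemma~\ref{differentials} shows that
$E \otimes \Sigma X$ is a direct summand of
$\Omega(\MSU,\varphi) \simeq E \otimes K$.

Suppose instead that $i \colon T_a \to \MSU$ and
$\rho \colon \MSU \to T_a$ are ring maps such that $\rho i$ is an
equivalence, and let $\chi = \varphi i$. Then the composite
$$\Omega(T_a,\chi\rho i) \longrightarrow \Omega(\MSU,\chi\rho)
\longrightarrow \Omega(T_a,\chi)$$
is an equivalence, so $E \otimes \Sigma X$ is again a direct summand
of $E \otimes K$. In either case the claim follows, since $\eta$ acts
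as zero on the homotopy groups of a $K$-module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonsplitting}]
Let $p = 2$. The rings $T_\zeta$ and $T(S^n)$ are of the form $T_a$
with $X$ a sphere. Since $\eta$ is non-zero in $\pi_1E$,
Proposition~\ref{etaobstruction} proves the first statement.

The class $\eta$ vanishes in $\MU$. It does not vanish in the other
three rings, since they map to $E$. By Lemma~\ref{differentials} and
Theorem~\ref{freeness}, applied to $B = K$ and $B = E$, we have
$$\Omega(\MSU,\varphi) \simeq K^{\oplus\infty}, \qquad
\Omega(\MSp,\varphi) \simeq \Sigma^4E^{\oplus\infty}, \qquad
\Omega(\MSpin,\varphi) \simeq E^{\oplus\infty}$$
as spectra, for any choice of the ring maps $\varphi$ to $E$. The
homotopy groups of $K$ and $E$ are torsion free or of exponent $2$, so
those of the localized sums are the $2$-completions of the
corresponding direct sums. Hence $\pi_1$ is non-zero only for the
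third of these spectra, and $\pi_5$ only for the second. Thus no two of
the three rings are equivalent.

Let $p$ be odd. The class $\alpha_1$ vanishes in $E$, so both $\MSU$
and $\MSpin$ admit ring maps $\varphi$ to $E$ by
Theorem~\ref{splitting}. As before,
$\Omega(\MSU,\varphi) \simeq K^{\oplus\infty}$ and
$\Omega(\MSpin,\varphi) \simeq \KO^{\oplus\infty}$ as spectra, for any
such maps. The first has non-zero $\pi_2$ and the second does not.
\end{proof}

\end{document}
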